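\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\NIn}{N_{\mathrm{in}}}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\functions}{\mathrm{F}}
\newcommand{\ima}{\mathrm{ima}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Ima}{\mathrm{Ima}}
\newcommand{\Per}{\mathrm{Per}}

\begin{document}
\title{A Short Proof of the Maximum Rank Theorem\\ for Finite Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A finite dynamical system is a map from $[q]^n$ to itself. Its interaction graph records which coordinates influence which, and its rank is the size of its image. Gadouleau proved that, for systems with interaction graph contained in a digraph $D$, the largest rank of the $p$-th iterate is $q^{\alpha_p(D)}$, where $\alpha_p(D)$ is the largest number of independent walks of length $p$ in $D$. He also proved that for $q \ge 3$ the maximum is reached with interaction graph exactly $D$. His proof rests on Poljak's theorem on independent walks, a bound for term sets, and the max-flow min-cut theorem. We give a one-page proof of the full statement which assumes only Hall's marriage theorem. One extremal choice supplies both the upper bound and an optimal system, and that system is given by the same formula for every alphabet. Poljak's theorem comes out as a by-product.
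\end{abstract}

\section{Introduction}

A \textbf{Finite Dynamical System} (FDS) describes $n$ entities, each holding a symbol from $[q] = \{0, \dots, q-1\}$, which repeatedly revise their symbols according to a fixed rule $f : [q]^n \to [q]^n$. Gene regulation and network coding are two of the settings in which this model arises. The \textbf{interaction graph} of $f$ tells us which entities each entity consults, and one would like to know how far this graph alone constrains the dynamics; see \cite{Gad18b} for a survey.

For the number of fixed points, the classical upper bound in terms of feedback vertex sets \cite{Ara08,Rii07} is not always attained. The \textbf{rank} (the number of images) and the \textbf{periodic rank} (the number of periodic points) behave better. Gadouleau \cite{Gad15,Gad18a} found their exact maxima through a single theorem: the maximum rank of $f^p$ is $q^{\alpha_p(D)}$, where $\alpha_p(D)$ counts independent walks of length $p$ in the given digraph $D$. This is a nonlinear counterpart of Poljak's theorem \cite{Pol89} on the powers of a matrix with a given pattern.

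The proof in \cite{Gad15} treats the two bounds by different tools. For the upper bound, it encodes $f^p$ as a set of terms and applies a theorem of Riis and Gadouleau \cite{RG11}, followed by the max-flow min-cut theorem. For the lower bound, it invokes Poljak's theorem, according to which an optimal family of walks can be drawn from disjoint cycles and paths. It then gives one construction for $q=2$ and another for $q \ge 3$, the latter being verified by a case analysis and an induction.

In this paper, we prove the same theorem without any of those three results. We assign an interval of time to each vertex, subject to one family of inequalities, and we minimise the total number $k$ of instants in these intervals. The inequalities force every walk of length $p$ to visit some vertex during its interval, which bounds the rank by $q^k$. Minimality is exactly what is needed to verify Hall's condition, and the resulting permutation of the vertices carries $k$ symbols through $p$ steps. A one-line formula turns this permutation into an optimal system, and we check it by simply decoding $x$ from $f^p(x)$.

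Several of the ideas are borrowed. The passage from minimality to a permutation is Egerv\'ary's argument for the assignment problem \cite{Ege31}. Cuts made of time intervals, certifying that a stationary routing is optimal, go back to the work of Ford and Fulkerson on dynamic flows \cite{FF58}; Rei{\ss}ig \cite{Rei13} applies assignment duality to a related rank problem for block Toeplitz matrices. That a cut bounds the number of images is the principle behind \cite{RG11}. Finally, the device of letting the symbol $2$ trigger an exchange of $0$ and $1$ is due to Gadouleau \cite{Gad15}. What we contribute is the short route through these ideas: a choice of costs for which one minimisation gives both bounds, and a uniform construction with a direct decoding. We quote Poljak's results from \cite{Gad15}, and claim no priority for approaching them by duality.

Section \ref{sec:background} fixes the notation and Section \ref{sec:main} contains the theorem and its entire proof. Section \ref{sec:cycles} recovers Poljak's formula and the corollaries on the periodic rank.

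\section{Maximum (periodic) rank in parallel}

\subsection{Background and notation} \label{sec:background}

We follow the notation of \cite{Gad15}. Throughout, $D = (V,E)$ is a digraph with $V = \{1, \dots, n\}$ and $E \subseteq V^2$, so loops are allowed. We write $\NIn(v) = \{u : (u,v) \in E\}$, and we set $m_{u,v} = 1$ if $(u,v) \in E$ and $m_{u,v} = 0$ otherwise. For $p \ge 1$, a \textbf{$p$-walk} is a sequence $(w_0, \dots, w_p)$ of vertices with $(w_{s-1}, w_s) \in E$ for $1 \le s \le p$. Two $p$-walks are \textbf{independent} if they are at different vertices at each time $s = 0, \dots, p$. The size of a largest family of pairwise independent $p$-walks is $\alpha_p(D)$.

Let $q \ge 2$ and $f = (f_1, \dots, f_n) : [q]^n \to [q]^n$. The interaction graph $\IG(f)$ has an arc $(u,v)$ when $f_v(x)$ can be altered by changing $x_u$ alone. We let $\functions[D,q]$ be the set of all $f$ with $\IG(f) = D$, and $\functions(D,q)$ the set of all $f$ with $\IG(f) \subseteq D$. Thus $f \in \functions(D,q)$ means that each $f_v$ is a function of the $x_u$ with $u \in \NIn(v)$. The $s$-th iterate of $f$ is $f^s$, with $f^0$ the identity, and its coordinate $v$ is $f^s_v$. The sets of images and of periodic points are $\Ima(f)$ and $\Per(f)$, and we put
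$$
	\ima(f) := \log_q |\Ima(f)|, \qquad \per(f) := \log_q |\Per(f)|.
$$

The only result that we assume is the marriage theorem.

\begin{theorem}[Hall \cite{Hal35}] \label{th:hall}
Let $T_u \subseteq V$ for each $u \in V$. If $|\bigcup_{u \in U} T_u| \ge |U|$ for every $U \subseteq V$, then there is a permutation $\pi$ of $V$ with $\pi(u) \in T_u$ for all $u$.
\end{theorem}

\subsection{The main theorem and its proof} \label{sec:main}

\begin{theorem}[Gadouleau \cite{Gad15}] \label{th:main}
Let $D$ be a digraph, $p \ge 1$ and $q \ge 2$. Then
$$
	\max \{ \ima(f^p) : f \in \functions(D,q) \} = \alpha_p(D).
$$
If $q \ge 3$, this maximum is attained by some $f \in \functions[D,q]$.
\end{theorem}

\begin{corollary}[Maximum rank and periodic rank] \label{cor:ranks}
Over $\functions(D,q)$, the maximum of $\ima(f)$ is $\alpha_1(D)$ and that of $\per(f)$ is $\alpha_n(D)$. The same holds over $\functions[D,q]$ when $q \ge 3$.
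\end{corollary}

\begin{corollary}[Reversible dynamics] \label{cor:reversible}
When $q \ge 3$, the set $\functions[D,q]$ contains a bijection exactly when $V$ can be partitioned into cycles of $D$.
\end{corollary}

We now prove Theorem \ref{th:main}. Define the \textbf{cost} of a pair $(u,v) \in V^2$ by
$$
	c(u,v) = \begin{cases}
	0 & \text{if } (u,v) \in E,\\
	1 & \text{if } (u,v) \notin E \text{ and } u = v,\\
	p & \text{if } (u,v) \notin E \text{ and } u \ne v.
	\end{cases}
$$
A \textbf{timetable} is a pair of vectors $a, b \in \mathbb{Z}^n$ such that
\begin{equation} \label{eq:timetable}
	a_u \le b_v + c(u,v) \qquad \text{for all } u,v \in V;
\end{equation}
for instance, $a = b = 0$ is one. We think of the vertex $v$ as being watched at the integer times $s$ with $a_v \le s \le b_v$. Since $c(v,v) \le 1$, we have $b_v - a_v + 1 \ge 0$, and this is the number of such times. Fix a timetable for which
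$$
	k := \sum_{v \in V} (b_v - a_v + 1)
$$
is as small as possible. Adding a constant to all the entries of $a$ and $b$, we may assume that $\min_v b_v = 0$. Then \eqref{eq:timetable} gives $a_u \le p$ for every $u$.

The upper bound holds because no walk escapes being watched.

\begin{lemma} \label{lem:upper}
We have $\alpha_p(D) \le k$, and $\ima(f^p) \le k$ for every $f \in \functions(D,q)$.
\end{lemma}

\begin{proof}
Let $S = \{(v,s) : 0 \le s \le p,\ a_v \le s \le b_v\}$, so that $|S| \le k$. Given a $p$-walk $(w_0, \dots, w_p)$, take the least $s \ge 0$ with $a_{w_s} \le s$; it exists because $a_{w_p} \le p$. If $s = 0$, then $s \le b_{w_s}$. If $s > 0$, then $s \le a_{w_{s-1}} \le b_{w_s}$, by the choice of $s$ and \eqref{eq:timetable}. Hence every $p$-walk has $(w_s, s) \in S$ for some $s$. Independent walks cannot share such a pair, so $\alpha_p(D) \le k$.

Now suppose that $f^p(x)$ and $f^p(y)$ differ at a vertex $w_p$. Then $f^{p-1}(x)$ and $f^{p-1}(y)$ differ at some $w_{p-1} \in \NIn(w_p)$. Continuing backwards, we obtain a $p$-walk with $f^s_{w_s}(x) \ne f^s_{w_s}(y)$ for all $s$, and this walk meets $S$. Therefore the symbols $f^s_v(x)$ with $(v,s) \in S$ determine $f^p(x)$, which can thus take at most $q^k$ values.
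\end{proof}

For the lower bound, call a vertex $u$ \textbf{good} for a permutation $\pi$ of $V$ if $(u, \pi(u), \dots, \pi^p(u))$ is a walk in $D$.

\begin{lemma} \label{lem:permutation}
Some permutation $\pi$ of $V$ has at least $k$ good vertices.
\end{lemma}

\begin{proof}
Let $T_u = \{v : a_u = b_v + c(u,v)\}$. Given $U \subseteq V$, put $T = \bigcup_{u \in U} T_u$, and add $1$ to $a_u$ for all $u \in U$ and to $b_v$ for all $v \in T$. The result is again a timetable, since \eqref{eq:timetable} was strict whenever $u \in U$ and $v \notin T$. The sum defining $k$ has changed by $|T| - |U|$, so $|T| \ge |U|$ by minimality. Theorem \ref{th:hall} now provides a permutation $\pi$ with $\pi(u) \in T_u$ for all $u$, whence
$$
	\sum_{u \in V} c(u, \pi(u)) = \sum_{u \in V} (a_u - b_{\pi(u)}) = n - k.
$$
A vertex which is not good is one of $w, \pi^{-1}(w), \dots, \pi^{-(p-1)}(w)$ for some $w$ with $(w, \pi(w)) \notin E$. This list contains at most $p$ vertices, and just one if $\pi(w) = w$; in both cases it contains at most $c(w, \pi(w))$. So at most $n-k$ vertices are not good.
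\end{proof}

It remains to send one symbol along the walk of each good vertex. Let $\tau$ be the permutation of $[q]$ which exchanges $0$ and $1$ and fixes everything else, and let $R(x) = \{v : x_v = 2\}$, which is empty if $q = 2$. The vertex $\pi(u)$ copies $x_u$ if it is allowed to and takes $0$ if not; it then applies $\tau$ once for each $2$ that it sees.

\begin{lemma} \label{lem:construction}
Let $\pi$ be a permutation of $V$ and $G$ its set of good vertices. Define $f$ by
\begin{equation} \label{eq:f}
	f_v(x) = \tau^{|R(x) \cap \NIn(v)|} (m_{u,v}\, x_u), \qquad \text{where } v = \pi(u).
\end{equation}
Then $f \in \functions(D,q)$ and $\ima(f^p) \ge |G|$. Moreover, $f \in \functions[D,q]$ if $q \ge 3$.
\end{lemma}

\begin{proof}
Only in-neighbours of $v$ affect \eqref{eq:f}, so $f \in \functions(D,q)$. If $q \ge 3$ and $w \in \NIn(v)$, then changing coordinate $w$ of the all-zero state to $2$ changes $f_v$ from $0$ to $\tau(0) = 1$ or $\tau(2) = 2$. Hence $\IG(f) = D$ in that case.

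As $\tau$ neither creates nor destroys a $2$, we have $R(f(x)) = \{\pi(u) : u \in R(x),\ (u, \pi(u)) \in E\}$. So $R(x)$ determines every $R(f^s(x))$. Applying \eqref{eq:f} $p$ times along the walk of a good vertex $u$ therefore gives
\begin{equation} \label{eq:decode}
	f^p_{\pi^p(u)}(x) = \tau^{e}(x_u), \qquad \text{where $e$ depends only on $u$ and $R(x)$.}
\end{equation}
Let $x$ be any of the $q^{|G|}$ states which are zero outside $G$. From $f^p(x)$ we first recover $R(x)$, as the set of $u \in G$ for which the left side of \eqref{eq:decode} is $2$. We then know every exponent $e$, and so we recover every $x_u$. Thus $f^p$ is injective on these states.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\pi$ from Lemma \ref{lem:permutation}. The walks of its good vertices are pairwise independent, because each $\pi^s$ is injective. Together with Lemma \ref{lem:upper}, this gives
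\begin{equation} \label{eq:chain}
	k \le |G| \le \alpha_p(D) \le k.
\end{equation}
So $k = |G| = \alpha_p(D)$. Lemma \ref{lem:upper} is then the required upper bound, and the system of Lemma \ref{lem:construction} attains it.
\end{proof}

\subsection{Disjoint cycles and paths} \label{sec:cycles}

Nothing in this subsection is needed for Theorem \ref{th:main}. We first observe that the combinatorial theorem assumed in \cite{Gad15} has been proved along the way. Here $|C|$ and $|P|$ count the vertices of a cycle and of a path.

\begin{corollary}[Poljak \cite{Pol89}] \label{cor:poljak}
The number $\alpha_p(D)$ is the largest value of $\sum_i |C_i| + \sum_j (|P_j| - p)$ over all collections of pairwise vertex-disjoint cycles $C_i$ and paths $P_j$ in $D$.
\end{corollary}

\begin{proof}
Any such collection yields a permutation of $V$: follow its arcs, send the last vertex of each path to the first, and fix all other vertices. This permutation has at least $\sum_i |C_i| + \sum_j (|P_j| - p)$ good vertices, whose walks are pairwise independent.

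Conversely, let $\pi$ be as in \eqref{eq:chain}. The pairs $(u, \pi(u))$ that lie in $E$ split $V$ into cycles and paths of $D$, a path possibly being a single vertex. A cycle $C$ contains $|C|$ good vertices, and a path $P$ contains $\max\{|P| - p, 0\}$. Discarding the paths with at most $p$ vertices leaves a collection of value $|G| = \alpha_p(D)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:ranks} and \ref{cor:reversible}]
The statement on $\ima(f)$ is Theorem \ref{th:main} with $p = 1$. When $p \ge n$, no path makes a positive contribution in Corollary \ref{cor:poljak}, so $\alpha_p(D) = \alpha_n(D)$ is the largest number of vertices covered by disjoint cycles. Since $\Per(f) = \Ima(f^{q^n})$, Theorem \ref{th:main} with $p = q^n$ gives the statement on $\per(f)$. Finally, $f$ is bijective if and only if $\per(f) = n$.
\end{proof}

We close with a remark on the alphabet. The optimal permutation $\pi$ does not depend on $q$, and the symbol $2$ serves only to make every arc of $D$ essential. Without a third symbol this is not always possible: \cite{Gad15} gives digraphs for which no $f \in \functions[D,2]$ reaches $\alpha_p(D)$.

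\end{document}
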